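\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\numberwithin{equation}{section}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Large values and Diophantine problems with primes]
{Diophantine equations and inequalities with primes via large values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of Baker's six theorems on the prime solutions of
\[|p_1^c+\cdots+p_s^c-R|<R^{-\eta}\quad\text{and}\quad
[p_1^c]+\cdots+[p_s^c]=r,\]
where $c>1$ is not an integer. Each range of $c$ is enlarged: we reach
$c<5/4$ for $s=3$, $c<3/2$ for $s=4$ (and for $s=2$ and almost all $R$),
and $c<21/10$ for $s=5$. The proof rests on a large values estimate for
sums with arbitrary bounded coefficients, and uses no sieve.
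\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a real exponent $c>1$ that is not an integer, and fix $\eta>0$,
sufficiently small in terms of $c$. This paper concerns
Piatetski-Shapiro's inequality \cite{ps}
\[|p_1^c+\cdots+p_s^c-R|<R^{-\eta}\tag*{$(1)_s$}\]
in primes $p_j$, and its companion for an integer $r$,
\[[p_1^c]+\cdots+[p_s^c]=r.\tag*{$(2)_s$}\]
As in Baker \cite{baker}, $\mc A_s(R)$ counts the solutions of $(1)_s$
with every $p_j$ in $(R^{1/c}/8,R^{1/c}]$, and $\mc B_s(r)$ counts those
of $(2)_s$ with every $p_j$ in $(r^{1/c}/8,r^{1/c}]$. The lower bounds of
the expected order are
\[\mc A_s(R)\gg\frac{R^{\frac sc-1-\eta}}{(\log R)^s}\tag*{$(3)_s$}\]
and
\[\mc B_s(r)\gg\frac{r^{\frac sc-1}}{(\log r)^s}.\tag*{$(4)_s$}\]

Each theorem below contains the theorem of \cite{baker} that has the same
number. After each statement we list some earlier limits for $c$; fuller
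lists, and the sources of the unattributed entries, are in
\cite[Section 1]{baker}. To our knowledge Baker's ranges were the widest
available. For $(1)_3$, $(1)_4$ and $(1)_5$ they are the latest ones
recorded in the recent paper \cite{zllz}.

\begin{thm}\label{thm1}
If $c<3/2$, there is a number $\kappa_0=\kappa_0(c)>0$ such that, for
large $V$, the bound $(3)_2$ is valid for $R\in[V,2V]$ outside a set of
measure $O(V\exp(-\kappa_0(\log V)^{1/2}))$.
\end{thm}

Earlier limits: $43/36$, $59/44$, and $39/29=1.3448\ldots$ \cite{baker}.
The last result omits $c=4/3$ and has the larger exceptional measure
$O(V\exp(-C(\log V)^{1/4}))$.

\begin{thm}\label{thm2}
If $c<5/4$, the bound $(3)_3$ is valid for all large $R$.
\end{thm}

Earlier limits: $15/14$ \cite{tolev}, $10/9$ \cite{bw}, $43/36$
\cite{cai}, $6/5$ \cite{baker}.

\begin{thm}\label{thm3}
If $c<3/2$, the bound $(3)_4$ is valid for all large $R$.
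\end{thm}

Earlier limits: $97/81$, $6/5$, $59/44$ \cite{licai}, $39/29$
\cite{baker}.

\begin{thm}\label{thm4}
If $c<21/10$, the bound $(3)_5$ is valid for all large $R$.
\end{thm}

Earlier limits: $3/2$ \cite{ps}, $2.041$, $2.08$ \cite{licai},
$378/181=2.0883\ldots$ \cite{baker}.

\begin{thm}\label{thm5}
If $c<5/4$, the bound $(4)_3$ is valid for all large integers $r$.
\end{thm}

Earlier limits: $137/119$, $3113/2703$, $3581/3106=1.1529\ldots$
\cite{baker}.

\begin{thm}\label{thm6}
If $c<21/10$, the bound $(4)_5$ is valid for all large integers $r$.
\end{thm}

Earlier limits: $408/197$, $609/293=2.0784\ldots$ \cite{baker}.
\medskip

The proof also gives $(4)_4$ for $c<3/2$.

The arguments of \cite{baker} need strong pointwise bounds for exponential
sums. These are obtained case by case from estimates of Bourgain,
Heath-Brown, Huxley, Sargos and Wu, and Baker and Weingartner. Three of
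the theorems also need the Harman sieve and a vector sieve. None of this
is used here. We quote van der Corput's classical derivative tests,
Vaughan's identity and the prime number theorem. For $s=5$ only, we also
quote a counting theorem of Robert and Sargos, as \cite{baker} does.

From now on $1<c<21/10$ and $c\ne2$, and we put
\[c_3=\frac54,\qquad c_4=\frac32,\qquad c_5=\frac{21}{10}.\]
The parameter $X$ is large, $\mc L=\log X$ and $e(t)=e^{2\pi it}$. The
notation $n\sim N$ stands for $N<n\le2N$. Implied constants may depend on
$c$, $\eta$ and $\eps$. Our generating functions are
\begin{gather*}
S(x)=\sum_{X/6<p\le X}(\log p)\,e(p^cx),\qquad
T(x)=\sum_{X/6<p\le X}(\log p)\,e([p^c]x),\\
I(x)=\int_{X/6}^Xe(t^cx)\,dt,\qquad A(x)=\sum_{X/6<n\le X}e(n^cx).
\end{gather*}
All four are $O(X)$. Given any complex numbers $a_n$ with $|a_n|\le1$, we
write
\[W(x)=\sum_{X/6<n\le X}a_ne(n^cx).\]
Every estimate for $W$ is uniform in the $a_n$.

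Here is the plan. The theorems follow once we know that the $s$th moments
of $S-I$ and $T-I$ are $o(X^{s-c})$; Theorem \ref{thm1} uses the fourth
moment. There are three steps.
\medskip

(i) For $c<c_s$ we find an exponent $q<s$ for which the $q$th moment of
$W$ on a unit interval is $O(X^{q-c}\mc L^2)$. When $s=3$ or $4$, it is
$q=4c-2$. Primes play no part in this step.

(ii) Since the $a_n$ are arbitrary, a power series expansion carries this
bound from $n^c$ to $[n^c]$ with no loss. This is why the equation and the
inequality have the same ranges.

(iii) The remaining $s-q$ factors are bounded pointwise. Now a very small
saving is enough, and Vaughan's identity supplies one for all our $c$ at
once.
\medskip

Step (i) uses the Hal\'asz--Montgomery method \cite{mont} together with
Huxley's subdivision \cite{hux}, both taken from the theory of Dirichlet
polynomials. The closest earlier argument for the present problems is that
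of Cai \cite{cai}, in the form \cite[Lemma 13]{baker}. It makes the same
use of Cauchy's inequality, but on one long interval. We apply it to one
level set of $W$ at a time, on intervals whose length depends on the
level. Combining a moment bound for arbitrary coefficients with a weak
pointwise bound is the strategy of discrete restriction theory; see
Bourgain \cite{bou} and Green \cite{green}. Chapman, Chow and Holdridge
\cite[Section 3]{cch} derive restriction estimates for $[n^c]$ from second
and fourth moments. The expansion in step (ii) is an old device from
nonharmonic Fourier series \cite{de}.

\section{Lemmas on large values.}\label{sec:large}

We first record the two estimates that we take from the literature.

\begin{lem}[van der Corput]\label{lem1}
Let $k\in\{2,3,5\}$, $N\ge1$, $y\ne0$ and $F=|y|N^c$. For any interval
$J\subseteq(N,6N]$,
\[\sum_{n\in J}e(yn^c)\ll N\Big(\frac F{N^k}\Big)^{1/(2^k-2)}+\frac NF.\]
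If $F\le N/40$, the first term on the right may be omitted.
\end{lem}

\begin{proof}
As $c\notin\mb N$, the function $f(t)=yt^c$ has
$|f^{(j)}(t)|\asymp FN^{-j}$ on $[N,8N]$ for $1\le j\le5$. The first
assertion is therefore \cite[Theorem 2.9]{gk}, applied on three dyadic
intervals. If $F\le N/40$, then $f'$ is monotonic and
$F/N\le|f'|\le1/2$ on $J$, so the second assertion is the Kusmin--Landau
inequality \cite[Theorem 2.1]{gk}.
\end{proof}

The next lemma is needed only for Theorems \ref{thm4} and \ref{thm6}.

\begin{lem}[Robert--Sargos]\label{lem2}
Let $c_*=\min(c,2)$ and $\eps>0$. Then
\[\int_{-1/2}^{1/2}|W(x)|^4\,dx\ll X^{4-c_*+\eps}.\]
\end{lem}

\begin{proof}
Theorem 2 of \cite{rs} states that, for an integer $M\ge2$ and $\delta>0$,
the inequality
\[|n_1^c+n_2^c-n_3^c-n_4^c|\le\delta M^c\]
has $O(M^{2+\eps}+\delta M^{4+\eps})$ solutions with all $n_j\sim M$.
Split $W$ into at most four sums over ranges $n\sim M$, where $M\asymp X$
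is a power of $2$. The function $(\sin\pi x/\pi x)^2$ is $\gg1$ on
$[-\frac12,\frac12]$ and has Fourier transform $\max(0,1-|y|)$. Inserting
this weight and integrating over $\mb R$, we bound the fourth moment of
each sum by a constant times the above count with $\delta=M^{-c}$.
\end{proof}

For $Z\ge1$, let $\nu(Z)$ be the measure of the set
\[\{x\in[-\tfrac12,\tfrac12]:|W(x)|\ge X/Z\}.\]

\begin{lem}\label{lem3}
We have
\[\nu(Z)\ll\mc LZ^2\left(X^{-c}+
\min\Big(\frac1X,\ \frac{Z^4}{X^2},\ \frac{Z^{12}}{X^3}\Big)\right).\]
\end{lem}

\begin{proof}
Put $H=\delta\max(X,X^2Z^{-4},X^3Z^{-12})$. If $\delta=\delta(c)>0$ is
small enough, then
\begin{equation}\label{eq:kernel}
|A(y)|\le\frac X{2Z^2}+O\Big(\frac X{1+|y|X^c}\Big)
\qquad(|y|\le HX^{-c}).
\end{equation}
This is trivial if $|y|X^c\le1$. Otherwise we use Lemma \ref{lem1} with
$N=X/6$, so that $F\le H/6$. If $H=\delta X$, its last assertion applies.
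In the other two cases we take $k=2$ and $k=3$ respectively, and the first
term in the lemma is $O(\delta^{1/6}XZ^{-2})$.

Divide $[-\frac12,\frac12]$ into at most $1+X^c/H$ intervals of length at
most $HX^{-c}$. Let $E$ be the set of points of one such interval at which
$|W(x)|\ge X/Z$, let $|E|$ be its measure, and put $\omega=|W|/W$ on $E$.
Cauchy's inequality and \eqref{eq:kernel} give
\begin{align*}
\frac{X^2|E|^2}{Z^2}
&\le\Bigg|\sum_{X/6<n\le X}a_n\int_E\omega(x)e(n^cx)\,dx\Bigg|^2\\
&\le X\sum_{X/6<n\le X}\left|\int_E\omega(x)e(n^cx)\,dx\right|^2\\
&\le X\int_E\int_E|A(x-y)|\,dx\,dy\\
&\le\frac{X^2|E|^2}{2Z^2}+O(X^{2-c}\mc L|E|).
\end{align*}
Hence $|E|\ll\mc LZ^2X^{-c}$. Adding over the intervals, we obtain
$\nu(Z)\ll\mc LZ^2(X^{-c}+H^{-1})$, as asserted.
\end{proof}

The ranges of $c$ in all six theorems come from the next lemma.

\begin{lem}\label{lem4}
Let $s\in\{3,4,5\}$ and $c<c_s$. There is a number $q=q(c,s)$ with
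$2<q<s$ such that
\[\int_{u-1/2}^{u+1/2}\Bigg|\sum_{X/6<n\le X}a_ne(\lambda_nx)\Bigg|^q dx
\ll X^{q-c}\mc L^2,\]
uniformly for $u\in\mb R$ and $|a_n|\le1$, both for $\lambda_n=n^c$ and
for $\lambda_n=[n^c]$.
\end{lem}

\begin{proof}
Replacing $a_n$ by $a_ne(\lambda_nu)$, we may take $u=0$. We first find
$q$ with $\max(2,c)<q<s$ and
\begin{equation}\label{eq:weak}
\nu(Z)\ll\mc LZ^qX^{-c}\qquad(Z\ge1).
\end{equation}

For $s=3$ or $4$, take $q=4c-2$. The condition $q<s$ is precisely
$c<c_s$. Since $1<c<2$,
\[\min\Big(\frac1X,\frac{Z^4}{X^2}\Big)\le
\Big(\frac1X\Big)^{2-c}\Big(\frac{Z^4}{X^2}\Big)^{c-1}=Z^{q-2}X^{-c},\]
and \eqref{eq:weak} follows from Lemma \ref{lem3}.

For $s=5$, the condition $c<21/10$ allows us to fix $\theta$ with
$c-c_*<\theta<1/10$. Take $q=4+10\theta$ and $\eps=c_*+\theta-c>0$.
Lemma \ref{lem2} gives $\nu(Z)\ll Z^4X^{\eps-c_*}$. With Lemma \ref{lem3},
this yields
\[\nu(Z)\ll\mc LZ^2X^{-c}+\mc L\min(Z^4X^{\eps-c_*},\,Z^{14}X^{-3}).\]
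As $3-c_*\ge1$, the minimum is at most
\[(Z^4X^{\eps-c_*})^{1-\theta}(Z^{14}X^{-3})^\theta
\le Z^qX^{\eps-c_*-\theta}=Z^qX^{-c},\]
and we have \eqref{eq:weak} again.

Now $|W|\le X$ everywhere. Splitting dyadically according to the size of
$|W|$, we deduce from \eqref{eq:weak} that
\[\int_{-1/2}^{1/2}|W(x)|^q\,dx\le
1+\sum_{2\le2^j\le2X}(2^{1-j}X)^q\,\nu(2^j)\ll X^{q-c}\mc L^2.\]
This settles the case $\lambda_n=n^c$.

For the other case, write $[n^c]=n^c-\{n^c\}$ and expand $e(-\{n^c\}x)$:
\[\sum_na_ne([n^c]x)=\sum_{k=0}^\infty\frac{(-2\pi ix)^k}{k!}
\sum_na_n\{n^c\}^ke(n^cx).\]
Each inner sum has the form $W(x)$, and $|2\pi x|\le\pi$. Since
$\sum\pi^k/k!$ converges, the triangle inequality in
$L^q[-\frac12,\frac12]$ finishes the proof.
\end{proof}

\section{The minor arc: sums over primes.}\label{sec:minor}

The two arguments in this section are standard. The exponents saved have
no effect on the ranges of $c$, and we do not optimize them.

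\begin{lem}\label{lem5}
Let $X^{-c}\le|x|\le X^{1/10}$ and $F=|x|X^c$. Then
\[S(x)\ll X\mc L^4(X^{-1/200}+F^{-1/2}).\]
In particular,
\begin{equation}\label{eq:power}
S(x)\ll X^{1-1/250}\qquad(X^{-1/2}\le|x|\le X^{1/10}).
\end{equation}
\end{lem}

\begin{proof}
We have $1\le F\le X^{11/5}$. So if $M\gg X^{1/2}$ and $0<|y|M^c\ll F$,
Lemma \ref{lem1} with $k=5$ gives
\begin{equation}\label{eq:inner}
\sum_{m\in J}e(ym^c)\ll MX^{-1/100}+\frac M{|y|M^c}
\end{equation}
for every interval $J\subseteq(M,6M]$.

With an error $O(X^{1/2}\mc L)$, we replace $S(x)$ by
$\sum_{X/6<n\le X}\Lambda(n)e(n^cx)$. Put $U=X^{1/4}$. Vaughan's identity
\cite[Chapter 24]{dav} says that, on the integers exceeding $U$,
\[\Lambda=\mu_{\le U}*\log-(\mu_{\le U}*\Lambda_{\le U})*1
+(\mu_{>U}*1)*\Lambda_{>U},\]
where $*$ is Dirichlet convolution and a subscript restricts the support.

The function $\mu_{\le U}*\Lambda_{\le U}$ is supported on $[1,X^{1/2}]$
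and bounded by $\mc L$. We remove the logarithm in the first term by
partial summation. By \eqref{eq:inner} with $M=X/(6\ell)$, the first two
terms contribute
\[\ll\mc L\sum_{\ell\le X^{1/2}}\ \max_{J\subseteq(X/(6\ell),X/\ell]}
\Bigg|\sum_{m\in J}e(x\ell^cm^c)\Bigg|
\ll X\mc L^2(X^{-1/100}+F^{-1}).\]

The third term contributes $O(\mc L)$ sums
\[\Sigma=\underset{X/6<\ell m\le X}{\sum_{m\sim M}\ \sum_{\ell\sim N}}
\alpha_m\beta_\ell\,e(x\ell^cm^c),\]
where $MN\asymp X$, and the variables are named so that
$X^{1/4}\ll N\le M$. One coefficient sequence is bounded by $\mc L$ and
the other by the divisor function. Thus
$\sum|\alpha_m|^2\sum|\beta_\ell|^2\ll X\mc L^5$. Cauchy's inequality in
$m$, followed by
$2|\beta_\ell\beta_{\ell_1}|\le|\beta_\ell|^2+|\beta_{\ell_1}|^2$, gives
\[|\Sigma|^2\ll X\mc L^5\max_{\ell\sim N}\sum_{\ell_1\sim N}\
\max_{J\subseteq(M,2M]}
\Bigg|\sum_{m\in J}e(x(\ell^c-\ell_1^c)m^c)\Bigg|.\]
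If $|\ell-\ell_1|=h\ge1$, then \eqref{eq:inner} applies with
$|y|M^c\asymp Fh/N$. Therefore
\begin{align*}
|\Sigma|^2&\ll X\mc L^5\Bigg(M+\sum_{1\le h\le N}
\Big(MX^{-1/100}+\frac{MN}{Fh}\Big)\Bigg)\\
&\ll X^2\mc L^6(X^{-1/100}+F^{-1}).
\end{align*}
We take square roots and add the $O(\mc L)$ sums.
\end{proof}

\begin{lem}\label{lem6}
For $X^{-1/2}\le|x|\le1/2$ we have $T(x)\ll X^{1-1/500}$.
\end{lem}

\begin{proof}
Put $Y=X^{1/500}$, and let $\|t\|$ be the distance from $t$ to $\mb Z$.
Choose a smooth function $w:\mb R\to[0,1]$ of period $1$, equal to $1$ for
$\|t\|\le1/Y$ and to $0$ for $\|t\|\ge2/Y$, with $w'\ll Y$ and
$w''\ll Y^2$. Then
\[\psi(t)=(1-w(t))\,e(-x\{t\})\]
is also smooth and of period $1$, and $\int_0^1(|w''|+|\psi''|)\,dt\ll Y$.
So the Fourier coefficients satisfy
\[\widehat w(0)\ll Y^{-1},\qquad\widehat\psi(0)\ll1,\qquad
|\widehat w(h)|+|\widehat\psi(h)|\ll Yh^{-2}\quad(h\ne0).\]
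Since $|e(x[t])-e(xt)\psi(t)|=w(t)$, we have
\begin{align*}
|T(x)|&\le\Bigg|\sum_{h\in\mb Z}\widehat\psi(h)S(x+h)\Bigg|
+\sum_{h\in\mb Z}\widehat w(h)S(h)\\
&\ll|S(x)|+\frac XY+Y\sum_{h\ne0}\frac{|S(x+h)|+|S(h)|}{h^2}.
\end{align*}
We use \eqref{eq:power} for $S(x)$ and for $1\le|h|\le\frac12X^{1/10}$,
and the bound $S\ll X$ for larger $h$. The result is
\[T(x)\ll XY^{-1}+YX^{1-1/250}+YX^{9/10}\ll X^{1-1/500}.\qedhere\]
\end{proof}

\section{The major arc and the proofs of Theorems
\ref{thm1}--\ref{thm6}.}\label{sec:major}

Let $G(v)=c^{-1}v^{1/c-1}$ for $6^{-c}<v\le1$, and $G(v)=0$ otherwise. With
$g(u)=X^{1-c}G(uX^{-c})$, the substitution $u=t^c$ and an integration by
parts give
\begin{equation}\label{eq:I}
I(x)=\int_{\mb R}g(u)e(ux)\,du\ll\frac X{1+|x|X^c}.
\end{equation}
Consequently
\begin{equation}\label{eq:Imoment}
\int_{\mb R}|I(x)|^b\,dx\ll X^{b-c}\qquad(2\le b\le5).
\end{equation}
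For $2\le s\le5$, let $g_s$ and $G_s$ be the $s$-fold convolutions of $g$
and $G$ on $\mb R$. The function $G_s$ is continuous, and it is positive on
the interval $(6^{-c}s,s)$, which contains $[\frac9{10},\frac32]$. Hence
\begin{equation}\label{eq:density}
g_s(u)=X^{s-c}G_s(uX^{-c})\gg X^{s-c}\qquad
\left(\tfrac9{10}X^c\le u\le\tfrac32X^c\right).
\end{equation}

We use the prime number theorem in the form
\[\sum_{p\le t}\log p=t+O\big(t\exp(-a(\log t)^{1/2})\big),\]
where $a>0$ is absolute \cite[Chapter 18]{dav}.

\begin{lem}\label{lem7}
For $|x|\le1/2$,
\[|S(x)-I(x)|+|T(x)-I(x)|\ll X\exp(-a\mc L^{1/2}/5).\]
\end{lem}

\begin{proof}
By partial summation,
\[S(x)-I(x)\ll(1+|x|X^c)X\exp(-a\mc L^{1/2}).\]
This suffices for $S-I$ on the major arc $|x|X^c\le\exp(a\mc L^{1/2}/2)$.
For the other $x$, Lemma \ref{lem5} and \eqref{eq:I} show that $S(x)$ and
$I(x)$ are both $O(X\mc L^4\exp(-a\mc L^{1/2}/4))$.

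If $|x|\le X^{-1/2}$, then $T(x)-S(x)\ll|x|X\le X^{1/2}$. If
$|x|>X^{-1/2}$, then $T(x)$ and $I(x)$ are both $O(X^{1-1/500})$, by Lemma
\ref{lem6} and \eqref{eq:I}.
\end{proof}

\begin{lem}\label{lem8}
Let $s\in\{3,4,5\}$ and $c<c_s$. With $q$ as in Lemma \ref{lem4}, put
\[\sigma=\frac{s-q}{500},\quad\kappa=\frac{(s-q)a}{30},\quad
K=X^\sigma,\quad\mc E=\exp(-\kappa\mc L^{1/2}).\]
Then
\begin{equation}\label{eq:diff}
\int_{-K}^K|S-I|^s\,dx+\int_{-1/2}^{1/2}|T-I|^s\,dx\ll X^{s-c}\mc E^s
\end{equation}
and
\begin{equation}\label{eq:powers}
\int_{-K}^K|S^s-I^s|\,dx+\int_{-1/2}^{1/2}|T^s-I^s|\,dx\ll X^{s-c}\mc E.
\end{equation}
\end{lem}

\begin{proof}
Lemma \ref{lem4} applies to $S/\mc L$ and $T/\mc L$. In view of
\eqref{eq:Imoment}, the integrals of $|S-I|^q$ and $|T-I|^q$ over any unit
interval are $O(X^{q-c}\mc L^7)$. By Lemma \ref{lem7}, the range
$|x|\le1/2$ therefore contributes
\[\ll X^{s-c}\mc L^7\exp(-6\kappa\mc L^{1/2})\]
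to \eqref{eq:diff}. The range $1/2\le|x|\le K$ is covered by $O(K)$ unit
intervals, and in it $S-I\ll X^{1-1/250}$ by \eqref{eq:power} and
\eqref{eq:I}. It contributes
\[\ll KX^{s-c-2\sigma}\mc L^7=X^{s-c-\sigma}\mc L^7.\]
This proves \eqref{eq:diff}. Next,
\[|S^s-I^s|\ll|S-I|^s+|S-I|\,|I|^{s-1},\]
and likewise for $T$. So \eqref{eq:powers} follows from \eqref{eq:diff},
\eqref{eq:Imoment} and H\"older's inequality.
\end{proof}

It remains to count the solutions.
\medskip

(i) \textbf{Theorems \ref{thm2}, \ref{thm3} and \ref{thm4}.} We set up the
count for $2\le s\le5$, so that it serves for Theorem \ref{thm1} as well.
Take $\sigma$, $K$, $\mc E$ from Lemma \ref{lem8}; when $s=2$, take the
values belonging to $s=4$. Suppose that
\begin{equation}\label{eq:range}
0<\eta\le\sigma/3,\qquad X^c\le R\le\tfrac43X^c,
\end{equation}
and put $\Delta=X^{-c\eta}$. Then
$(X/6,X]\subseteq(R^{1/c}/8,R^{1/c}]$ and $\Delta/2<R^{-\eta}$.

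Fix a smooth function $\phi:\mb R\to[0,1]$, supported in
$[-\frac12,\frac12]$, with $\phi(0)=1$. For every fixed $j$,
\[\Phi(x):=\int_{\mb R}\phi(y/\Delta)e(-xy)\,dy
\ll_j\Delta(1+\Delta|x|)^{-j}.\]
Since $\Delta K\ge X^{3\sigma/10}$, it follows that
$\int_{|x|>K}|\Phi(x)|\,dx\ll X^{-10}$. By Fourier inversion,
\begin{align}
\mc L^s\mc A_s(R)&\ge\sum_{X/6<p_1,\ldots,p_s\le X}
\phi\Big(\frac{p_1^c+\cdots+p_s^c-R}\Delta\Big)\prod_{j=1}^s\log p_j
\label{eq:count}\\
&=\int_{\mb R}S(x)^s\Phi(x)e(-Rx)\,dx\notag\\
&=\mc M_s(R)+\mc D_s(R)+O(X^{s-10}),\notag
\end{align}
where
\begin{align*}
\mc M_s(R)&=\int_{\mb R}I(x)^s\Phi(x)e(-Rx)\,dx,\\
\mc D_s(R)&=\int_{-K}^K(S(x)^s-I(x)^s)\Phi(x)e(-Rx)\,dx.
\end{align*}
Fourier inversion and \eqref{eq:density} give
\begin{equation}\label{eq:main}
\mc M_s(R)=\int_{\mb R}g_s(u)\,\phi\Big(\frac{u-R}\Delta\Big)du
\gg\Delta X^{s-c}\asymp R^{\frac sc-1-\eta}.
\end{equation}

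For $s=3,4,5$ and $c<c_s$, we have $\mc D_s(R)\ll\Delta X^{s-c}\mc E$ by
\eqref{eq:powers}. Choosing $X=R^{1/c}$, we obtain $(3)_s$ from
\eqref{eq:count} and \eqref{eq:main}.
\medskip

(ii) \textbf{Theorem \ref{thm1}.} Here $c<c_4$. We use Plancherel's
theorem, then Cauchy's inequality with \eqref{eq:Imoment} and the case
$s=4$ of \eqref{eq:diff}:
\begin{align*}
\int_{\mb R}|\mc D_2(R)|^2\,dR&\ll\Delta^2\int_{-K}^K|S^2-I^2|^2\,dx\\
&\ll\Delta^2\int_{-K}^K\big(|S-I|^4+|S-I|^2|I|^2\big)\,dx\\
&\ll\Delta^2X^{4-c}\mc E^2.
\end{align*}
By \eqref{eq:main}, the set of $R$ in the range \eqref{eq:range} for which
$|\mc D_2(R)|>\frac12\mc M_2(R)$ has measure
\[\ll\frac{\Delta^2X^{4-c}\mc E^2}{(\Delta X^{2-c})^2}=X^c\mc E^2.\]
For all other $R$ in that range, \eqref{eq:count} gives $(3)_2$. The three
choices $X^c=(4/3)^jV$ $(j=0,1,2)$ cover $[V,2V]$, and the theorem follows
with $\kappa_0=2\kappa c^{-1/2}$.
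\medskip

(iii) \textbf{Theorems \ref{thm5} and \ref{thm6}.} Let $s\in\{3,4,5\}$,
$c<c_s$ and $X=r^{1/c}$. By orthogonality and \eqref{eq:powers},
\begin{align*}
\mc L^s\mc B_s(r)&\ge\int_{-1/2}^{1/2}T(x)^se(-rx)\,dx\\
&=\int_{-1/2}^{1/2}I(x)^se(-rx)\,dx+O(X^{s-c}\mc E).
\end{align*}
By \eqref{eq:I}, extending the last integral to $\mb R$ changes it by
$O(X^{s-sc})$. The extended integral equals $g_s(r)$, because $g_s$ is
continuous and $I^s$ is integrable. Now \eqref{eq:density} gives
\[\mc L^s\mc B_s(r)\gg X^{s-c}=r^{\frac sc-1},\]
which is $(4)_s$. \qed

\begin{thebibliography}{99}

\bibitem{baker} R. Baker, \emph{Some Diophantine equations and
inequalities with primes}, Funct. Approx. Comment. Math. \textbf{64}
(2021), 203--250; arXiv:2008.12392.

\bibitem{bw} R. Baker and A. Weingartner, \emph{A ternary Diophantine
inequality over primes}, Acta Arith. \textbf{162} (2014), 159--196.

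\bibitem{bou} J. Bourgain, \emph{On $\Lambda(p)$-subsets of squares},
Israel J. Math. \textbf{67} (1989), 291--311.

\bibitem{cai} Y. Cai, \emph{A ternary Diophantine inequality involving
primes}, Int. J. Number Theory \textbf{14} (2018), 2257--2268.

\bibitem{cch} J. Chapman, S. Chow and P. Holdridge, \emph{Additive Ramsey
theory over Piatetski-Shapiro numbers}, arXiv:2410.14427.

\bibitem{dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed.,
Springer, New York, 2000.

\bibitem{de} R. J. Duffin and J. J. Eachus, \emph{Some notes on an
expansion theorem of Paley and Wiener}, Bull. Amer. Math. Soc. \textbf{48}
(1942), 850--855.

\bibitem{gk} S. W. Graham and G. Kolesnik, \emph{Van der Corput's Method
of Exponential Sums}, Cambridge University Press, Cambridge, 1991.

\bibitem{green} B. Green, \emph{Roth's theorem in the primes}, Ann. of
Math. (2) \textbf{161} (2005), 1609--1636.

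\bibitem{hux} M. N. Huxley, \emph{On the difference between consecutive
primes}, Invent. Math. \textbf{15} (1972), 164--170.

\bibitem{licai} S. Li and Y. Cai, \emph{On a Diophantine inequality
involving prime numbers}, Ramanujan J. \textbf{52} (2020), 163--174.

\bibitem{mont} H. L. Montgomery, \emph{Mean and large values of Dirichlet
polynomials}, Invent. Math. \textbf{8} (1969), 334--345.

\bibitem{ps} I. I. Piatetski-Shapiro, \emph{On a variant of the
Waring--Goldbach problem}, Mat. Sb. \textbf{30} (1952), 105--120.

\bibitem{rs} O. Robert and P. Sargos, \emph{Three-dimensional exponential
sums with monomials}, J. Reine Angew. Math. \textbf{591} (2006), 1--20.

\bibitem{tolev} D. I. Tolev, \emph{On a Diophantine inequality involving
prime numbers}, Acta Arith. \textbf{61} (1992), 289--306.

\bibitem{zllz} Y. Zhao, J. Li, L. Long and M. Zhang, \emph{A quaternary
Diophantine inequality with prime numbers of a special form (II)},
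arXiv:2610.28774.

\end{thebibliography}

\end{document}
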